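\documentclass[11pt]{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newcommand{\PA}{\mathscr{P}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{\textbf{Cauchy--Davenport Inequalities and Additive\\ Uncertainty Principles for Subfactors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

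\begin{document}
\maketitle

\noindent\textit{Keywords:} Cauchy--Davenport inequality, uncertainty principle, subfactor, planar algebra, biprojection, fusion category, Kac algebra.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 46L37, 43A30, 11B30, 18M20.

\begin{abstract}
Jiang, Liu and Wu extended the Donoho--Stark uncertainty principle to subfactors and asked for an additive version at prime index. We prove an additive lower bound for the support of a coproduct in every irreducible subfactor planar algebra, with a defect controlled by a biprojection. The bound is sharp for a class containing all finite dimensional Kac algebras, all quantum doubles of unitary fusion categories and all finite depth subfactors of squarefree index. In particular, the Cauchy--Davenport inequality holds for every finite depth subfactor of prime index. The same method strengthens the Donoho--Stark inequality for these subfactors. We also prove Tao's uncertainty principle at prime index whenever the even part is weakly group-theoretical.
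\end{abstract}

\section{Introduction}

The Cauchy--Davenport theorem says that adding two subsets of a group of prime order essentially adds their sizes. Kneser, Olson and Hamidoune \cite{Kn,Ol,Ha77,Ha84} showed that in a general group the obstruction to such growth is a subgroup. On the Fourier side, Tao \cite{Tao} proved an additive uncertainty principle for groups of prime order and deduced the Cauchy--Davenport theorem from it.

The 2-box space of a subfactor has a Fourier transform, a convolution and a notion of support, and its biprojections play the part of subgroups. Jiang, Liu and Wu \cite{JLW16} proved the Donoho--Stark inequality in this setting. They asked whether Tao's additive inequality holds for finite depth subfactors of prime index. Their later paper \cite{JLW19} began additive combinatorics for subfactors: it shows that the support of a convolution is at least as large as that of each factor, and it describes the case of equality. To our knowledge, no additive lower bound has been available for subfactors.

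In this paper we prove such a bound for all irreducible subfactors. At prime index and finite depth it is exactly the Cauchy--Davenport inequality, with no further hypothesis. For unitary fusion categories it is an inequality on fusion rules. We also answer the question of \cite{JLW16} affirmatively when the even part is weakly group-theoretical. We do not settle that question in general. A counterexample would give a positive answer to the problem of Etingof, Nikshych and Ostrik \cite[Question 2]{ENO11} on the existence of fusion categories of integer dimension that are not weakly group-theoretical.

Our starting point is Hamidoune's method of atoms. One takes a smallest set with least boundary, intersects it with its translates, and finds that it is a coset. Linear versions of these addition theorems are known for field extensions \cite{HLX,BSZ}, division rings \cite{EL} and certain associative algebras \cite{BL}. Two difficulties arise for a subfactor $N\subset M$. A translate of an $N$-bimodule by an element of $M$ is no longer a bimodule. Moreover, one-sided modules have continuous dimension, so ``nonempty'' has no useful meaning for an intersection.

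We therefore work with submodules of all finite $M$-modules at once, and encode each one by generators and relations. The boundary becomes a submodular function on a lattice of presentations. Its largest minimizer is a bimodule, because it is unique. This uniqueness argument is borrowed from Harder--Narasimhan theory, and the presentations are an analogue of the partitions in Dilworth truncation \cite{Lo}. The minimizer lives in a ``cover'' of $M$, whose degree is a real number. A duality argument shows that the degree is less than $2$, and at prime index arithmetic forces it to be $1$.

Section 2 states the results, and Section 3 collects the facts about modules that we need. Section 4 constructs the atoms. Sections 5 and 6 derive the Cauchy--Davenport inequalities and the uncertainty principle. Section 7 treats prime index, and Section 8 gives applications to fusion categories and Kac algebras.

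\section{Overview}

For a prime $p$ and nonempty $A,B\subset\mathbb Z_p$, the Cauchy--Davenport inequality is
$$|A+B|\geq\min\{p,\ |A|+|B|-1\}.$$
In 2005, Tao \cite{Tao} proved that every nonzero function $f$ on $\mathbb Z_p$ satisfies
\begin{equation}\label{tao}
|\operatorname{supp}f|+|\operatorname{supp}\hat f|\geq p+1.
\end{equation}
Goldstein, Guralnick and Isaacs \cite{GGI} obtained related inequalities for permutation modules.

Let $\PA$ be an irreducible subfactor planar algebra of index $\delta^2$. We use the notation of \cite{JLW16}. Thus $tr_k$ is the unnormalized trace on $k$-boxes, $\Fo$ is the Fourier transform, $x*y$ is the coproduct, $\overline x$ is the contragredient, and $\Su(x)$ is the trace of the range projection of $x$. The trivial biprojections are the Jones projection $e_1$ and the identity, with $\Su(e_1)=1$ and $\Su(1)=\delta^2$. The known bounds \cite{JLW16,JLW19}, for nonzero 2-boxes, are
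\begin{equation}\label{known}
\Su(x)\Su(\Fo(x))\geq\delta^2,\qquad \Su(x*y)\geq\max\{\Su(x),\Su(y)\},
\end{equation}
where $x$ and $y$ are projections in the second inequality.

\begin{definition}
We call $\PA$ \emph{tight} if $tr_3(f)\geq\delta$ for every nonzero projection $f\in\PA_{3,+}$.
\end{definition}

Equivalently, no vertex of the principal graph at depth $3$ has smaller weight than the vertex at depth $1$. Kac algebras, group-subgroup subfactors, quantum doubles of fusion categories and finite depth subfactors of squarefree index are all tight (Proposition \ref{examples}).

\begin{main}[See Theorem \ref{sumset}]\label{main1}
Let $\PA$ be an irreducible subfactor planar algebra and let $y\neq0,1$ be a projection in $\PA_{2,\pm}$. There are a biprojection $B$, an element $y'\in\{y,\overline y\}$ with $\Su(B*y')<\delta^2$, and a number $d$ with $1\leq d<2$, such that
$$\Su(x*y)\geq \Su(x)+\frac{\Su(B*y')-\Su(B)}{d}$$
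for every nonzero projection $x\in\PA_{2,\pm}$ with $\Su(x*y)<\delta^2$. If $\PA$ is tight, then $d=1$.
\end{main}

For the subfactor of a finite group this is Hamidoune's theorem. When there are no nontrivial biprojections, it takes the following form.

\begin{corollary}\label{CD}
Suppose $\PA$ is irreducible and has no nontrivial biprojection. For all nonzero projections $x,y\in\PA_{2,\pm}$,
$$\Su(x*y)\geq\min\Big\{\delta^2,\ \Su(x)+\frac{\Su(y)-1}{2}\Big\}.$$
If $\PA$ is tight, then
$$\Su(x*y)\geq\min\{\delta^2,\ \Su(x)+\Su(y)-1\}.$$
\end{corollary}

The same atoms improve the first inequality in (\ref{known}).

\begin{main}[See Theorem \ref{UP}]\label{main2}
Suppose $\PA$ is irreducible and tight, and has no nontrivial biprojection. If $x$ is a nonzero 2-box with $\Su(x)<\delta^2$ and $\Su(\Fo(x))<\delta^2$, then
$$(\Su(x)-1)(\Su(\Fo(x))-1)\geq\delta^2-2.$$
\end{main}

For $\mathbb Z_p$, equality in the tight case of Corollary \ref{CD} is attained by arithmetic progressions. Equality in Main Theorem \ref{main2} is attained by a difference of two point masses.

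\begin{main}[See Section \ref{prime}]\label{main3}
Let $\PA$ be an irreducible finite depth subfactor planar algebra of prime index $p$.
\begin{itemize}
\item[(1)] All nonzero projections $x,y\in\PA_{2,\pm}$ satisfy $\Su(x*y)\geq\min\{p,\ \Su(x)+\Su(y)-1\}$.
\item[(2)] The conclusion of Main Theorem \ref{main2} holds.
\item[(3)] If the even part of $\PA$ is weakly group-theoretical, then $\PA$ is a planar subalgebra of the planar algebra of $\mathbb Z_p$, and every nonzero 2-box satisfies
$$\Su(x)+\Su(\Fo(x))\geq p+1.$$
\end{itemize}
\end{main}

To our knowledge, the hypothesis in (3) holds in every known example.

\section{Preliminaries}

\subsection{Boxes and bimodules}

By Popa's theorem \cite{Po95}, $\PA$ comes from an irreducible inclusion of II$_1$ factors $N\subset M$. Let $N\subset M\subset M_1\subset M_2$ be its Jones tower, and put
$$n=\delta^2,\qquad \HH=L^2(M).$$
We treat $\PA_{2,+}=N'\cap M_1$; the statements for $\PA_{2,-}$ follow by passing to $M\subset M_1$.

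All modules are Hilbert modules of finite dimension, all submodules are closed, and all maps are bounded. One-sided modules are right modules. We write $\dim$ for the right $N$-dimension and $\dim_M$ for the right $M$-dimension. For an $M$-module $\E$ we have $\dim\E=n\dim_M\E$. The following dictionary is standard.

\begin{itemize}
\item[(B1)] Projections $x\in\PA_{2,+}$ correspond to $N$--$N$ sub-bimodules $U\subset\HH$, and $tr_2(x)=\dim U$. The subspace $U\cap M$ is dense in $U$. The projection $\overline x$ corresponds to $U^*$, and $\dim U^*=\dim U$. Biprojections correspond to the spaces $L^2(Q)$ for intermediate subfactors $Q$ \cite{Bi94}.
\item[(B2)] Let $\mu:\HH\otimes_N\HH\to\HH$ be the multiplication. Then $x*y$ is a positive multiple of $\mu(x\otimes y)\mu^*$. Hence, if the projections $x,y$ have ranges $U,V$, the range of $x*y$ is the closed span $UV$ of the products.
\item[(B3)] Identify $\HH\otimes_N\HH$ with $L^2(M_1)$. Up to a nonzero scalar and a contragredient, $\Fo(x)$ is the $M$--$M$ bimodule map sending $e_1$ to $x$. Hence $\Su(\Fo(x))=\dim_M\overline{MxM}$.
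\item[(B4)] Projections $f\in\PA_{3,+}=N'\cap M_2$ correspond to $N$--$M$ sub-bimodules of $\HH\otimes_N\HH$, of $M$-dimension $tr_3(f)/\delta$.
\end{itemize}

The space $\HH$ is irreducible as an $N$--$M$ bimodule and as an $M$--$N$ bimodule.

\subsection{Modules}

We use three properties of von Neumann dimension.

\begin{itemize}
\item[(M1)] We have $\dim(F\vee F')+\dim(F\cap F')=\dim F+\dim F'$, and dimension is continuous along monotone sequences.
\item[(M2)] For a module map $T$ we have $\dim F=\dim(F\cap\ker T)+\dim\overline{TF}$. If $T$ is injective, then $F\mapsto\overline{TF}$ preserves dimensions and joins, and therefore preserves dimensions of intersections.
\item[(M3)] Tensoring with a fixed bimodule preserves joins, intersections, kernels and closures of ranges. It multiplies dimensions by a constant.
\end{itemize}

Since the index is finite, every $M$-module $\E$ has a bounded multiplication map $\mu:\E\otimes_N\HH\to\E$. An $N$-submodule $F\subset\E$ is \emph{full} if $FM$ is dense in $\E$. Every nonzero sub-bimodule of $\HH$ is full. Since $L^2(N)^m$ is full in $\HH^m$,
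\begin{equation}\label{core}
\text{an $M$-invariant subspace of $\HH^m$ orthogonal to $L^2(N)^m$ is zero.}
\end{equation}

\begin{lemma}\label{separate}
Let $G$ be a full $N$-submodule of an $M$-module $\E$. There are $\eta_1,\dots,\eta_m\in G$ and an injective $M$-module map $\pi=(\pi_i):\E\to\HH^m$ such that $\langle\pi_i\xi,a\rangle=\langle\xi,\eta_ia\rangle$ for all $\xi\in\E$ and $a\in M$.
\end{lemma}

\begin{proof}
Embed $\E$ in $\HH^k$. The projection onto $G$ is a matrix over $M_1=\operatorname{span}Me_1M$, so it maps $M^k$ into $M^k$. Apply it to a finite Pimsner--Popa basis \cite{PP} of $M^k$ over $N$. This gives vectors $\eta_i\in G\cap M^k$ that generate $G$ over $N$. Let $\pi_i$ be the adjoint of the bounded map $a\mapsto\eta_ia$. The kernel of $\pi$ is the orthogonal complement of $GM$, which is zero.
\end{proof}

\begin{lemma}\label{stabilizer}
For a sub-bimodule $F\subset\HH$, the set $\{a\in M:aF\subset F\}$ is an intermediate subfactor.
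\end{lemma}

\begin{proof}
The set is a weakly closed algebra containing $N$. By irreducibility it is enough to show that it is self-adjoint. Let $f\in N'\cap M_1$ be the projection onto $F$, and let $\tau$ be the normalized trace of $M_1$. The expectation $E_M(f)$ is a scalar, so $\tau(a^*af)=\tau(aa^*f)$. Therefore
$$\|(1-f)af\|_2^2=\tau(a^*af)-\|faf\|_2^2=\tau(aa^*f)-\|fa^*f\|_2^2=\|(1-f)a^*f\|_2^2.\qedhere$$
\end{proof}

\subsection{Tight planar algebras}

By (B4), $\PA$ is tight exactly when every nonzero $N$--$M$ sub-bimodule of $\HH\otimes_N\HH$ has $M$-dimension at least $1$. The contragredient is a trace-preserving anti-isomorphism from $\PA_{3,+}$ to $\PA_{3,-}$, so tightness passes to the dual planar algebra.

Let $X$ be $\HH$ as an $N$--$M$ bimodule, and let $d(\cdot)$ denote statistical dimension. Tightness then says that $d(Y)\geq d(X)=\delta$ for every irreducible $Y\subset X\overline XX$.

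\begin{proposition}\label{examples}
An irreducible subfactor is tight in each of the following cases:
\begin{itemize}
\item[(1)] it has depth $2$;
\item[(2)] it is a group-subgroup subfactor;
\item[(3)] it is the quantum double (Longo--Rehren) subfactor of a unitary fusion category;
\item[(4)] it has finite depth and its index is a squarefree integer.
\end{itemize}
If it has finite depth and prime index, then it also has no nontrivial biprojection.
\end{proposition}

\begin{proof}
In case (1), $X\overline XX$ is a multiple of $X$. In case (2), the odd vertices are the irreducible representations $\rho$ of the subgroup, with weights $\delta\dim\rho$. In case (3), they are the simple objects $V$ of the category, with weights $\delta\,d(V)$ \cite{Iz}.

In case (4), the dimension $t$ of an even bimodule is the Perron--Frobenius eigenvalue of an integer matrix. So $t$ is an algebraic integer whose conjugates have modulus at most $t$. If a sum of such numbers is rational, each of them is fixed by the Galois group and is an integer. Thus every summand of a power of $X\overline X$ has integer dimension. For $Y\subset X\overline XX$, it follows that $k=d(Y\overline X)=\delta\,d(Y)$ and $k^2/n=d(Y\overline Y)$ are integers. As $n$ is squarefree, $n$ divides $k$, and $d(Y)\geq\delta$.

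The same argument, applied to the subfactor and its dual, shows that $[Q:N]$ and $[M:Q]$ are integers for every intermediate subfactor $Q$. This proves the last assertion, which is due to Bisch \cite{Bi94e}.
\end{proof}

\section{Atoms}\label{atoms}

Throughout this section we fix three objects:
\begin{itemize}
\item an $M$--$N$ bimodule $Z$ of finite left and right dimension;
\item an $N$--$N$ sub-bimodule $V\subset Z$;
\item an $N$--$N$ sub-bimodule $\Omega\subset\HH$ with $0\neq\Omega\neq\HH$.
\end{itemize}
Let $F$ be an $N$-submodule of an $M$-module $\E$. We write $FV$ for the closure of the image of $F\otimes_NV$ under
$$\mu\otimes1:\ F\otimes_NZ=(F\otimes_N\HH)\otimes_MZ\longrightarrow\E\otimes_MZ.$$
When $Z=\HH$, this is the closed span of the products in $\E$.

\begin{definition}
A \emph{configuration} is a pair $(\E,F)$, where $\E$ is a nonzero $M$-module and $F$ is a full $N$-submodule, with the following property. For some $m$ there is an $M$-module map $\pi:\E\to\HH^m$ that is injective on $F$ and satisfies $\pi F\subset\Omega^m$. The \emph{type} of the configuration is
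$$(b,c)=\Big(\frac{\dim F}{\dim_M\E},\ \frac{\dim FV}{\dim_M\E}\Big).$$
\end{definition}

No left action is assumed, and $m$ is unbounded. Nevertheless, the extremal types are controlled by finitely many bimodules.

\begin{theorem}\label{atom}
There is a finite nonempty set $\Pi$ of types of configurations with the following properties. Let $\alpha\in\mathbb R$ and put $\lambda=\min_{(b,c)\in\Pi}(c-\alpha b)$.
\begin{itemize}
\item[(1)] The type of every configuration satisfies $c-\alpha b\geq\lambda$.
\item[(2)] There are a point $(b,c)\in\Pi$ with $c-\alpha b=\lambda$, a nonzero sub-bimodule $F_0\subset\Omega$, and a number $d\geq1$, such that
$$\dim F_0=db,\qquad \dim F_0V\leq dc.$$
If $d=1$, the last inequality is an equality. If $\PA$ is tight, then $d=1$ or $d\geq2$.
\item[(3)] For this $F_0$, the set $Q=\{a\in M:aF_0\subset\Omega\}$ is an intermediate subfactor, and $Q\neq M$.
\end{itemize}
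\end{theorem}

To prove the theorem, we replace configurations by their presentations.

\begin{definition}
Let $\LL_m$ be the set of pairs $z=(F,\K)$, where $F\subset\Omega^m$ is an $N$-submodule and $\K\subset F\otimes_N\HH$ is an $M$-submodule with $\mu(\K)=0$. Put
\begin{align*}
u(z)&=\dim F,\\
e(z)&=\dim F-\dim_M\K,\\
f(z)&=\dim F\,\dim V-\dim\big((F\otimes_NV)\cap(\K\otimes_MZ)\big).
\end{align*}
\end{definition}

By (M3), $\LL_m$ is a complete lattice under componentwise joins and intersections.

\begin{lemma}\label{dictionary}
\begin{itemize}
\item[(1)] Let $(\E,F)$ be a configuration with map $\pi:\E\to\HH^m$. There is $z\in\LL_m$ with first component $\overline{\pi F}$ and
$$(u(z),e(z),f(z))=(\dim F,\ \dim_M\E,\ \dim FV).$$
\item[(2)] Let $z=(F,\K)\in\LL_m$ with $F\neq0$, and put $\E=(F\otimes_N\HH)\ominus\K$. Then $\E$ contains a submodule $F'$ such that $(\E,F')$ is a configuration with map $\pi=\mu|_\E$ and $\pi F'=F$. Moreover,
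$$(\dim F',\ \dim_M\E,\ \dim F'V)=(u(z),e(z),f(z)).$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\K_F$ be the kernel of $\mu:F\otimes_N\HH\to\E$. This map has dense range, so (M2) and (M3) give
\begin{align*}
\dim_M\E&=\dim F-\dim_M\K_F,\\
\dim FV&=\dim F\,\dim V-\dim\big((F\otimes_NV)\cap(\K_F\otimes_MZ)\big).
\end{align*}
Let $T=\pi|_F$ and $z=\big(\overline{TF},\ \overline{(T\otimes1)\K_F}\big)$. Since $\mu(T\otimes1)=\pi\mu$, we have $z\in\LL_m$. The maps $T\otimes1$ on $F\otimes_N\HH$ and on $F\otimes_NZ$ are injective. By (M2) they preserve all the dimensions displayed above.

(2) Let $\rho$ be the orthogonal projection of $F\otimes_N\HH$ onto $\E$, so that $\pi\rho=\mu$. On $F\otimes_NL^2(N)=F$ the map $\mu$ is the inclusion. Hence $F'=\rho(F\otimes_NL^2(N))$ is closed, and $\pi$ maps it bijectively onto $F$. It is full because $\rho$ is onto. Finally, $F'V$ is the closure of $(\rho\otimes1)(F\otimes_NV)$, and $\ker(\rho\otimes1)=\K\otimes_MZ$. So $\dim F'V=f(z)$.
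\end{proof}

\begin{lemma}\label{largest}
For all real $\alpha$ and $\lambda$, the function $\Phi=f-\alpha u-\lambda e$ attains its minimum on $\LL_m$ and has a largest minimizer. This minimizer is $(F^m,\K^m)$ for some $(F,\K)\in\LL_1$ with $F$ and $\K$ invariant under left multiplication by $N$.
\end{lemma}

\begin{proof}
Put $J(z)=(F\otimes_NV)\cap(\K\otimes_MZ)$. By (M3),
$$J(z\wedge z')=J(z)\cap J(z'),\qquad J(z\vee z')\supset J(z)\vee J(z').$$
The other terms of $\Phi$ are linear in $\dim F$ and $\dim_M\K$. So (M1) gives
\begin{equation}\label{submod}
\Phi(z\vee z')+\Phi(z\wedge z')\leq\Phi(z)+\Phi(z').
\end{equation}
Put $|z|=\dim F+\dim_M\K$. For $z'\leq z$ we have $|\Phi(z)-\Phi(z')|\leq C(|z|-|z'|)$, with $C$ independent of $z$ and $z'$. Thus $\Phi$ is bounded and is continuous along monotone sequences.

Let $t=\inf\Phi$. By (\ref{submod}), $\Phi-t$ is subadditive under joins. Choose $z_i$ with $\Phi(z_i)\leq t+2^{-i}$. The elements $w_i=\bigvee_{j\geq i}z_j$ decrease and satisfy $\Phi(w_i)\leq t+2^{1-i}$. Hence $\bigwedge_iw_i$ is a minimizer. The minimizers are closed under countable joins. So one of them maximizes $|z|$, and it dominates all the others.

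The unitary $m\times m$ matrices over $N$ act on $\LL_m$ by left multiplication and preserve $\Phi$. They therefore fix the largest minimizer. Both of its components are then invariant under all $m\times m$ matrices over $N$, which gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atom}]
Call $(F,\K)\in\LL_1$ \emph{invariant} if both components are left $N$-invariant. For such an element, $F$, $\K$ and $J$ are sub-bimodules of three fixed bimodules, each a finite direct sum of irreducibles. So $(u,e,f)$ takes finitely many values on invariant elements. Let $\Pi$ be the set of the points $(u/e,f/e)$ over all invariant elements with $F\neq0$. It is nonempty, because $(\Omega,0)$ is invariant. By Lemma \ref{dictionary}(2), it consists of types.

Fix $\alpha$, let $\lambda$ be as in the statement, and put $\Phi=f-\alpha u-\lambda e$. Then $\Phi\geq0$ on invariant elements, with equality for some nonzero one. Since $\Phi$ is additive under direct sums, Lemma \ref{largest} shows that the minimum of $\Phi$ on every $\LL_m$ is $0$. Together with Lemma \ref{dictionary}(1), this proves (1).

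Let $z_0=(F_0,\K_0)$ be the largest minimizer in $\LL_1$. It is invariant, and $F_0\neq0$. The largest minimizer in $\LL_m$ has the form $z^{\oplus m}$ with $\Phi(z)=0$, and it dominates $z_0^{\oplus m}$. So it equals $z_0^{\oplus m}$.

Let $(\E_0,F')$ be the configuration attached to $z_0$ by Lemma \ref{dictionary}(2), with map $\pi:\E_0\to\HH$. Let $(b,c)$ be its type and put $d=\dim_M\E_0$. Then $c-\alpha b=\lambda$ and $\dim F_0=db$. The module $F_0V$ is the closure of $(\pi\otimes1)(F'V)$, so $\dim F_0V\leq dc$.

Now $\E_0$ is an $N$--$M$ sub-bimodule of $\HH\otimes_N\HH$, and $\pi$ is a nonzero bimodule map into the irreducible bimodule $\HH$. Hence $\dim_M\ker\pi=d-1$. If $d=1$, then $\pi$ is injective and $\dim F_0V=c$. If $\PA$ is tight and $\ker\pi\neq0$, then $d-1\geq1$. This proves (2).

Suppose that $a\in M$ and $aF_0\subset\Omega$. The map $(\pi,a\pi):\E_0\to\HH^2$ is injective on $F'$ and sends it into $\Omega^2$. By Lemma \ref{dictionary}(1), it gives an element of $\LL_2$ with $\Phi=0$ and with first component $\{(\xi,a\xi):\xi\in F_0\}$. This element lies below $z_0^{\oplus2}$, so $aF_0\subset F_0$. Thus $Q=\{a\in M:aF_0\subset F_0\}$, which is an intermediate subfactor by Lemma \ref{stabilizer}. Finally, $MF_0$ is dense in $\HH$ and $\Omega\neq\HH$, so $Q\neq M$.
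\end{proof}

\section{Cauchy--Davenport Inequalities}

By (B1) and (B2), the next theorem is Main Theorem \ref{main1}.

\begin{theorem}\label{sumset}
Let $V\subset\HH$ be a sub-bimodule with $0\neq V\neq\HH$. There are an intermediate subfactor $Q$, a choice $V'\in\{V,V^*\}$ with $QV'\neq\HH$, and a number $d\in[1,2)$, such that
$$\dim UV\geq\dim U+\frac{\dim QV'-[Q:N]}{d}$$
for every nonzero sub-bimodule $U\subset\HH$ with $UV\neq\HH$. If $\PA$ is tight, then $d=1$.
\end{theorem}

We apply Section \ref{atoms} with $Z=\HH$ in two ways. A \emph{$V$-configuration} is defined using $V$ and $\Omega=\HH\ominus V^*$. A \emph{$V^*$-configuration} is defined using $V^*$ and $\Omega=\HH\ominus V$. Put $v=\dim V$, so that $\dim\Omega=n-v$ in both cases.

Let $\kappa_+$ and $\kappa_-$ be the minimum of $c-b$ over the types of $V$-configurations and of $V^*$-configurations, respectively. These minima exist by Theorem \ref{atom}(1). A configuration is \emph{optimal} if it attains the minimum.

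\begin{lemma}\label{admissible}
Let $F$ and $G$ be full $N$-submodules of a nonzero $M$-module $\E$, with $FV\perp G$. Then $(\E,F)$ is a $V$-configuration and $(\E,G)$ is a $V^*$-configuration.
\end{lemma}

\begin{proof}
Apply Lemma \ref{separate} to $G$. For $\xi\in F$ and $s\in V\cap M$ we have
$$\langle\pi_i\xi,s^*\rangle=\langle\xi,\eta_is^*\rangle=\langle\xi s,\eta_i\rangle=0.$$
So $\pi F\subset(\HH\ominus V^*)^m$. The second assertion follows by symmetry, since $GV^*\perp F$.
\end{proof}

Let $U$ be a nonzero sub-bimodule with $UV\neq\HH$. Both $U$ and $\HH\ominus UV$ are full, so $(\HH,U)$ is a $V$-configuration. Hence
\begin{equation}\label{lower}
\dim UV-\dim U\geq\kappa_+.
\end{equation}
Taking $U=L^2(N)$ gives $\kappa_+\leq v-1$. In the same way $\kappa_-\leq v-1$.

\begin{lemma}\label{duality}
We have $\kappa_+=\kappa_-$. If $(\E,F)$ is an optimal $V$-configuration of type $(b,c)$, then $(\E,\E\ominus FV)$ is an optimal $V^*$-configuration of type $(n-c,n-b)$.
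\end{lemma}

\begin{proof}
Put $G=\E\ominus FV$. We first show that $G$ is full. Let $\E_1=\E\ominus\overline{GM}$, an $M$-submodule contained in $FV$, and let $\pi$ be a map as in the definition of a configuration. Since $\pi F\subset(\HH\ominus V^*)^m$, the space $\pi(FV)$ is orthogonal to $L^2(N)^m$. By (\ref{core}), $\pi\E_1=0$.

Let $F_1$ be the closure of the projection of $F$ onto $\E\ominus\E_1$. Then $\overline{\pi F_1}=\overline{\pi F}$. By (M2), $\dim F_1=\dim F$ and $\pi$ is injective on $F_1$. So $(\E\ominus\E_1,F_1)$ is a $V$-configuration. Moreover $\dim F_1V=\dim FV-n\dim_M\E_1$. Therefore
$$0\leq\dim F_1V-\dim F_1-\kappa_+\dim_M(\E\ominus\E_1)=-(n-\kappa_+)\dim_M\E_1,$$
where the equality uses that $(\E,F)$ is optimal. As $\kappa_+<n$, we get $\E_1=0$.

By Lemma \ref{admissible}, $(\E,G)$ is a $V^*$-configuration. Its type is $(n-c,c')$ for some $c'$, and $c'\leq n-b$ because $GV^*\perp F$. Hence
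$$\kappa_-\leq c'-(n-c)\leq c-b=\kappa_+.$$
By symmetry $\kappa_+\leq\kappa_-$, so both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sumset}]
Write $\kappa=\kappa_\pm$. Let $\Pi$ be the finite set given by Theorem \ref{atom} for $V$-configurations. Let $b_+$ be the largest value of $b$ among the points of $\Pi$ with $c-b=\kappa$. Choose $\alpha>1$ so close to $1$ that $(b_+,b_++\kappa)$ is the only point of $\Pi$ minimizing $c-\alpha b$.

By Theorem \ref{atom}(1), every optimal $V$-configuration has $b\leq b_+$. By Theorem \ref{atom}(2), there are a nonzero sub-bimodule $F_+\subset\HH\ominus V^*$ and a number $d_+\geq1$ such that
\begin{equation}\label{cover}
d_+b_+=\dim F_+\leq n-v,\qquad \dim F_+V\leq d_+(b_++\kappa).
\end{equation}
Define $b_-$, $F_-$ and $d_-$ in the same way for $V^*$.

Apply Lemma \ref{duality} to a configuration of type $(b_+,b_++\kappa)$. It gives $n-\kappa-b_+\leq b_-$. Hence
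$$n-v+1\leq n-\kappa\leq b_++b_-\leq(n-v)\Big(\frac1{d_+}+\frac1{d_-}\Big).$$
So one of $d_+$ and $d_-$ is less than $2$. If $\PA$ is tight, that number equals $1$.

Suppose that $d=d_+<2$, and let $Q$ be the intermediate subfactor given by Theorem \ref{atom}(3). An element $a\in M$ belongs to $Q$ exactly when $aF_+\perp V^*$, that is, when $a^*\perp F_+V$. Since $Q$ is self-adjoint, (B1) gives
$$\HH\ominus F_+V=L^2(Q),\qquad QV^*\perp F_+.$$
In particular $QV^*\neq\HH$. By (\ref{cover}),
$$d\kappa\geq\dim F_+V-\dim F_+\geq(n-[Q:N])-(n-\dim QV^*)=\dim QV^*-[Q:N].$$
Together with (\ref{lower}), this proves the theorem with $V'=V^*$. If instead $d_-<2$, the same argument proves it with $V'=V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CD}]
If $y=1$, then $\Su(x*y)=\delta^2$ by (\ref{known}). Otherwise apply Main Theorem \ref{main1}. Since $\Su(B*y')<\delta^2$, we have $B\neq1$, so $B=e_1$. Then $\Su(B*y')-\Su(B)=\Su(y)-1$.
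\end{proof}

Main Theorem \ref{main1} also has an inverse form. In the group case it says that a set which produces little growth lies in a few cosets of a large proper subgroup.

\begin{corollary}
Suppose $\PA$ is irreducible and tight, and let $0<\varepsilon\leq1$. Let $x,y\in\PA_{2,\pm}$ be nonzero projections with
$$\Su(x*y)<\delta^2,\qquad \Su(x*y)\leq\Su(x)+(1-\varepsilon)\Su(y).$$
Then there are a biprojection $B\neq1$ and $y'\in\{y,\overline y\}$ such that
$$\Su(y)\leq\Su(B*y')\leq\Su(B)/\varepsilon.$$
\end{corollary}

\begin{proof}
By Main Theorem \ref{main1} and (\ref{known}),
$$\Su(B*y')-\Su(B)\leq(1-\varepsilon)\Su(y)\leq(1-\varepsilon)\Su(B*y').\qedhere$$
\end{proof}

\section{An Uncertainty Principle for Maximal Subfactors}

In this section $\PA$ is tight and has no nontrivial biprojection. We assume $n>2$, since otherwise Main Theorem \ref{main2} is trivial.

Let $W$ be an $M$--$M$ sub-bimodule of $\HH\otimes_N\HH$ with $0<t=\dim_MW<n$, and let $W^\perp$ be its orthogonal complement. For an $M$-module $\E$ we have
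$$\E\otimes_N\HH=(\E\otimes_MW)\oplus(\E\otimes_MW^\perp).$$
For an $N$-submodule $F\subset\E$, put
$$\phi_W(F)=\dim_M\big((F\otimes_N\HH)\cap(\E\otimes_MW)\big).$$
This measures the vectors with support in $F$ and Fourier support in $W$.

\begin{theorem}\label{UP}
If $F$ and $\E\ominus F$ are both full in $\E$, then
$$\phi_W(F)\leq\frac{t-1}{n-2}\,(\dim F-\dim_M\E).$$
\end{theorem}

\begin{proof}
Apply Section \ref{atoms} with $\Omega=\HH\ominus L^2(N)$ and $Z=W^\perp$. For $V$ take the closure of the projection of $L^2(N)\otimes_N\HH$ onto $W^\perp$. Then $FV$ is the closure of the projection of $F\otimes_N\HH$ onto $\E\otimes_MW^\perp$. So
$$\dim FV=n(\dim F-\phi_W(F)).$$
We may therefore record the type of a configuration as $(b,\varphi)$, where $\varphi=\phi_W(F)/\dim_M\E$. Minimizing $c-\alpha b$ amounts to maximizing $\varphi-\beta b$ with $\beta=1-\alpha/n$.

A pair $(\E,F)$ with $\E\neq0$ is a configuration exactly when $F$ and $G=\E\ominus F$ are both full. Indeed, if $G$ is full, Lemma \ref{separate} gives a suitable map $\pi$. Conversely, $\E\ominus\overline{GM}$ is an $M$-submodule of $F$. By (\ref{core}) it is killed by $\pi$, so it is zero.

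By (M1), applied over $M$,
$$\phi_{W^\perp}(\E\ominus F)=\phi_W(F)-\dim F+(n-t)\dim_M\E.$$
So taking complements gives a bijection
\begin{equation}\label{flip}
(b,\varphi)\longmapsto(n-b,\ \varphi-b+n-t)
\end{equation}
from the types for $W$ to the types for $W^\perp$. It carries maximizers for the parameter $\beta$ to maximizers for the parameter $1-\beta$.

The $N$--$M$ bimodule $L^2(N)\otimes_N\HH$ is irreducible, and it generates $\HH\otimes_N\HH$ as an $M$--$M$ bimodule. So it meets both $W$ and $W^\perp$ in zero. Using (\ref{flip}), we find that for $W$ the configurations $(\HH,L^2(N))$ and $(\HH,\Omega)$ have types $(1,0)$ and $(n-1,t-1)$. We must show that no type lies above the line $\ell$ through these two points.

Suppose that some type does, and let $\beta_0$ be the slope of $\ell$. By Theorem \ref{atom}(1), the maximum $h(\beta)$ of $\varphi-\beta b$ over all types is attained in the finite set $\Pi$. So $h$ is piecewise linear. Choose $\beta$ close to $\beta_0$ such that $h$ is differentiable at $\beta$. Then there is exactly one maximizing type $(b,\varphi)$, since $h'(\beta)=-b$ for any such type. It also maximizes at $\beta_0$, so it lies strictly above $\ell$. Its image under (\ref{flip}) is the only maximizing type for $W^\perp$ and $1-\beta$.

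Apply Theorem \ref{atom}(2) to both problems. We get numbers $d$ and $d'$ with
$$db\leq n-1,\qquad d'(n-b)\leq n-1.$$
One of $d$ and $d'$ is therefore less than $2$, and by tightness it equals $1$.

Suppose that $d=1$. Then $(b,\varphi)$ is the type of $(\HH,F_0)$. The intermediate subfactor $Q=\{a\in M:aF_0\perp L^2(N)\}$ satisfies $L^2(Q)=\HH\ominus F_0$. Since $Q\neq M$, we have $Q=N$ and $F_0=\Omega$. So $(b,\varphi)=(n-1,t-1)$. If $d'=1$, the same argument for $W^\perp$, followed by (\ref{flip}), gives $(b,\varphi)=(1,0)$. Both points lie on $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $F\subset\HH$ be the range of $x$, and let $W=\overline{MxM}\subset L^2(M_1)$. By (B1) and (B3), $\dim F=\Su(x)$ and $t=\Su(\Fo(x))$. Both $F$ and $\HH\ominus F$ are nonzero sub-bimodules, so they are full. The module $\overline{xM}$ lies in $(F\otimes_N\HH)\cap W$. It has $M$-dimension $1$, because $E_M(x^*x)$ is a positive scalar. Thus $\phi_W(F)\geq1$, and Theorem \ref{UP} gives the inequality.
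\end{proof}

\section{Subfactors of Prime Index}\label{prime}

Parts (1) and (2) of Main Theorem \ref{main3} follow from Proposition \ref{examples}, Corollary \ref{CD} and Main Theorem \ref{main2}. At prime index and finite depth all supports are integers. So part (2) already gives Tao's inequality whenever one of the two supports is at most $2$.

\begin{remark}
Nicoara and Popa \cite[Theorem 2.5]{NP} consider subfactors arising from finite dimensional nondegenerate Markov commuting squares. At prime index they prove that these are irreducible and maximal, and that all odd weights lie in $\delta\mathbb Z$. So parts (1) and (2) hold for these subfactors as well, at any depth.
\end{remark}

We now prove part (3). A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. Let $\mathcal T$ be the multifusion category generated by $X$. Let $\C$ and $\mathcal D$ be its $N$--$N$ and $M$--$M$ parts, and let $\mathcal Z(\cdot)$ denote the Drinfeld center. The connected Q-system $A=X\overline X$ generates $\C$ and determines $\PA$. A unitary tensor functor that takes $A$ to a connected Q-system induces a trace-preserving embedding of planar algebras. We use the following known facts.

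\begin{itemize}
\item[(C1)] A fusion category that is the image of a weakly group-theoretical one under a surjective tensor functor is weakly group-theoretical. The center of a nontrivial weakly group-theoretical category contains a Tannakian subcategory $\Rep(G)$ with $G\neq1$ \cite[Propositions 2.9 and 4.1]{ENO11}.
\item[(C2)] The restriction functors from $\mathcal Z(\mathcal T)$ to $\mathcal Z(\C)$ and to $\mathcal Z(\mathcal D)$ are equivalences \cite{KZ}.
\item[(C3)] Let $R$ be the regular algebra of $\Rep(G)\subset\mathcal Z(\C)$, and let $R_N$ be its image in $\C$. If $\dim\Hom(1,R_N)=1$, then the $R_N$-modules in $\C$ form a fusion category $\C_R$ of dimension $\dim\C/|G|$. The functor $Y\mapsto Y\otimes R_N$ is a surjective tensor functor \cite[Section 4]{DGNO}. It is unitary when $\C$ is unitary, since $R$ is a Q-system.
\end{itemize}

\begin{proof}[Proof of Main Theorem \ref{main3}(3)]
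We prove that $\PA$ embeds in the planar algebra of $\mathbb Z_p$, by induction on the integer $\dim\C$. The inequality then follows from (\ref{tao}).

Since $A\neq1$, the category $\C$ is nontrivial. Choose $\Rep(G)\subset\mathcal Z(\mathcal T)$ with $G\neq1$ by (C1) and (C2). Let $R$ be its regular algebra, with components $R_N\in\C$ and $R_M\in\mathcal D$.

\emph{Case 1: $A$ and $R_N$ share a simple summand other than $1$.} The simple summands of $R_N$ span a fusion subcategory $\C'$, the image of $\Rep(G)$. The half-braidings are natural in their second variable with respect to all morphisms of $\C$. On $\Rep(G)$ they are symmetric, so on $\C'$ they are natural in both variables. Thus $\C'$ is a unitary symmetric category with trivial twist. By \cite{DR}, $\C'\cong\Rep(H)$ for a finite group $H$.

The largest subobject of $A$ lying in $\C'$ is closed under multiplication and adjoints, so it defines a biprojection. It is larger than $1$, so it equals $A$ by Proposition \ref{examples}. Hence $A$ is a $C^*$-algebra of dimension $p$ with an ergodic action of $H$. Its matrix blocks are permuted transitively, so they all have the same size $k$, and $k^2$ divides $p$. Therefore $A=\mathbb C^p$ with a transitive action. The image of $H$ in the symmetric group contains a $p$-cycle, and restricting to this cycle gives the embedding.

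\emph{Case 2: $\overline XX$ and $R_M$ share a simple summand other than $1$.} The argument of Case 1 embeds the dual of $\PA$. The planar algebra of $\mathbb Z_p$ is self-dual, so $\PA$ embeds too.

\emph{Case 3: neither of these occurs.} By Frobenius reciprocity, the injections
\begin{align*}
\Hom(1,R_N)&\to\Hom(X,R_N\otimes X), & z&\mapsto z\otimes1_X,\\
\Hom(1,R_M)&\to\Hom(X,X\otimes R_M), & z'&\mapsto1_X\otimes z',
\end{align*}
are then bijections. So for each $z$ there is a $z'$ such that the half-braiding of $R$ with $X$ carries $z\otimes1_X$ to $1_X\otimes z'$. Taking duals gives the corresponding relation for $\overline X$. Since $X$ and $\overline X$ generate $\mathcal T$, the pair $(z,z')$ is a morphism $1\to R$ in $\mathcal Z(\mathcal T)$. The space of such morphisms is one dimensional. Hence
$$\dim\Hom(A,R_N)=\dim\Hom(1,R_N)=1.$$

By (C3), $A\otimes R_N$ is a connected Q-system of dimension $p$ that generates $\C_R$. This category is weakly group-theoretical by (C1), and its dimension is smaller than $\dim\C$. So $\PA$ embeds in an irreducible finite depth planar algebra of index $p$ to which the induction hypothesis applies.
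\end{proof}

\begin{question}
Can the hypothesis on the even part be removed from Main Theorem \ref{main3}(3)? Does the second inequality of Corollary \ref{CD} hold without tightness?
\end{question}

\section{Applications to Fusion Categories and Kac Algebras}

Let $\C$ be a unitary fusion category. For a set $\mathcal A$ of isomorphism classes of simple objects, put
$$|\mathcal A|=\sum_{V\in\mathcal A}d(V)^2.$$
Write $\mathcal A\mathcal B$ for the set of simple summands of the products $V\otimes V'$ with $V\in\mathcal A$ and $V'\in\mathcal B$.

\begin{corollary}
Let $\mathcal A$ and $\mathcal B$ be nonempty and suppose that $|\mathcal A\mathcal B|<\dim\C$. There is a proper fusion subcategory $\C_0$, depending only on $\mathcal B$, such that
$$|\mathcal A\mathcal B|\geq|\mathcal A|+|\mathcal B|-\dim\C_0.$$
If $\C$ has no nontrivial proper fusion subcategory, then all nonempty $\mathcal A$ and $\mathcal B$ satisfy
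$$|\mathcal A\mathcal B|\geq\min\{\dim\C,\ |\mathcal A|+|\mathcal B|-1\}.$$
\end{corollary}

\begin{proof}
In the quantum double subfactor of $\C$, the projections of one 2-box space correspond to sets $\mathcal A$, with trace $|\mathcal A|$. The range of a coproduct corresponds to $\mathcal A\mathcal B$, and biprojections correspond to fusion subcategories \cite{Iz,JJLRW}. This subfactor is tight by Proposition \ref{examples}. Apply Main Theorem \ref{main1} and the bound $\Su(B*y')\geq\Su(y)$.
\end{proof}

For example, the second inequality holds for sets of irreducible characters of a finite simple group, each weighted by the square of its degree.

\begin{corollary}
Let $K$ be a finite dimensional Kac algebra, and let $U$ and $V$ be nonzero right coideals with $UV\neq K$. There is a proper right coideal $*$-subalgebra $L$, depending only on $V$, such that
$$\dim_{\mathbb C}UV\geq\dim_{\mathbb C}U+\dim_{\mathbb C}V-\dim_{\mathbb C}L.$$
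\end{corollary}

\begin{proof}
The algebra $K$ is a connected Q-system in its category of corepresentations. Its subobjects are the right coideals, and its sub-Q-systems are the right coideal $*$-subalgebras. The associated planar algebra has depth $2$, so it is tight. Apply Main Theorem \ref{main1} as before.
\end{proof}

\end{document}
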